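# Exact minimax constants for piecewise polynomial signals, attained by a multiscale empirical Bayes posterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax squared risk for a piecewise polynomial signal with $k$ pieces in $n$ Gaussian observations has been known up to constant factors. We determine its exact asymptotics. For every fixed degree it is $2\sigma^2\log\log n$ when $k=2$, and $2\sigma^2\lfloor (k-1)/2\rfloor\log(n/k)$ when $3\le k=o(n)$. The empirical Bayes posterior of Liu, Martin and Shen, given a new prior on partitions, attains these values without knowing $k$. This follows from a finite-sample oracle inequality whose leading term depends on the ratios of adjacent block lengths. We prove a matching local lower bound.

## 1. Setting and previous results

We observe $Y\sim N(\theta^*,\sigma^2I_n)$ with $\sigma$ known. Fix a degree $K\ge0$ and put $d=K+1$. "Polynomial" means polynomial of degree at most $K$. The constants $c,C>0$ depend only on $K$ and may change from line to line. The norm $\|\cdot\|$ is the unnormalised Euclidean norm.

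A partition $B$ divides $\{1,\dots,n\}$ into $b=|B|$ consecutive blocks of lengths $\ell_1,\dots,\ell_b$. Its *cuts* are the numbers $\ell_1+\dots+\ell_j$, $0\le j\le b$. Let $V_B$ be the space of vectors that are polynomial on each block, and let $P_B$ be the orthogonal projection onto $V_B$. Put
$$\Theta_k=\bigcup_{|B|=k}V_B,\qquad R(\Theta)=\inf_{\tilde\theta}\sup_{\theta^*\in\Theta}\mathbb E\|\tilde\theta-\theta^*\|^2 .$$
Thus $\Theta_k$ consists of the signals with at most $k$ pieces.

Liu, Martin and Shen [1, Theorem 1] construct an empirical Bayes posterior whose squared contraction radius has order $1$ for $k=1$ and order $k\log n$ for $2\le k=o(n)$. The strongest related results known to me are these.

* Gao, Han and Zhang [2] (for $K=0$) and Shen, Han and Han [3] (for general $K$, with blocks of length at least $d$) show that the minimax risk has order
$$\sigma^2\quad(k=1),\qquad \sigma^2\log\log(16n)\quad(k=2),\qquad \sigma^2k\log(en/k)\quad(k\ge3).\tag{1}$$
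Penalised least squares attains these orders adaptively. The constants for $k\ge2$ are not determined.
* The general frameworks of Gao, van der Vaart and Zhou [4] and Belitser and Nurushev [5] give posterior oracle inequalities, again up to constants. For partitions, their complexity term is $k\log(en/k)$. As reported in [6], Martin and Shen conjectured that missing the $\log\log n$ regime might be characteristic of Bayesian methods.
* Sharp constants are known in neighbouring problems. The threshold for detecting one change point is $\sigma\sqrt{2\log\log n}$ [7]. The minimax risk for $q$-sparse vectors is asymptotic to $2\sigma^2q\log(n/q)$ when $q=o(n)$ [8].

## 2. New results

### The posterior

Define
$$\kappa(\ell)=\lfloor\log_2\ell\rfloor,\qquad \psi(z)=\frac1{(1+|z|)\,(1+\log(1+|z|))^2},\qquad \phi=-\log\psi .$$
For a partition $B$, set
$$H(B)=\log\frac{\ell_1\cdots\ell_b}{(\max_j\ell_j)\prod_{j<b}\min(\ell_j,\ell_{j+1})},\qquad S(B)=\sum_{j<b}\phi\big(\kappa(\ell_j)-\kappa(\ell_{j+1})\big),$$
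$$w_\lambda(B)=\frac{n}{\ell_1\cdots\ell_b}\,e^{-S(B)-\lambda(b-1)} .$$
Choose $\alpha\in(0,1)$ and $v>0$, and put
$$\eta=1-\alpha,\qquad \gamma=\tfrac d2\log(4/\eta),\qquad \lambda=4+\gamma+2\log(4/\eta),\qquad w=w_\lambda .$$

As in [1], we use the conditional prior $\vartheta\mid B\sim N(P_BY,vP_B)$ and raise the likelihood to the power $\alpha$. Only the prior on partitions changes. It is now proportional to $w(B)(1+\alpha v/\sigma^2)^{(\dim V_B)/2}$. The last factor cancels a Gaussian integral, so the posterior $\Pi^n$ is
$$\Pi^n(B)\propto w(B)\,e^{-\alpha\|Y-P_BY\|^2/(2\sigma^2)},\qquad \vartheta\mid B,Y\sim N\Big(P_BY,\frac{\sigma^2v}{\sigma^2+\alpha v}P_B\Big).\tag{2}$$
Write $\hat\theta$ for its mean. The weights couple adjacent blocks only through $\kappa$. A forward recursion on the pair (last cut, $\kappa$ of the last length) therefore gives exact posterior samples in $O(n^2)$ operations.

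### Exact constants

Let
$$L_{n,1}=K+1,\qquad L_{n,2}=2\log\log n,\qquad L_{n,k}=2\Big\lfloor\frac{k-1}2\Big\rfloor\log\frac nk\quad(k\ge3).$$

**Theorem 1.** Let $k_n=o(n)$. The following hold uniformly in $1\le k\le k_n$ as $n\to\infty$.

(a) $R(\Theta_k)=(1+o(1))\,\sigma^2L_{n,k}$.

(b) Take $1-\alpha=\min\{\log\log n,\log(n/k_n)\}^{-1/3}$. Then
$$\sup_{\theta^*\in\Theta_k}\mathbb E\|\hat\theta-\theta^*\|^2=(1+o(1))\,\sigma^2L_{n,k}.$$
Moreover, for $k\ge2$ and each fixed $\varepsilon>0$,
$$\sup_{\theta^*\in\Theta_k}\mathbb E\,\Pi^n\big(\|\vartheta-\theta^*\|^2>(1+\varepsilon)\sigma^2L_{n,k}\big)\to0 .$$

(c) For fixed $\alpha$ and $k\ge2$, the maximal risk of $\hat\theta$ over $\Theta_k$ is at most $(\alpha^{-1}+o(1))\sigma^2L_{n,k}$.

For example, one posterior mean is asymptotically exactly minimax for all $k\le n/\log n$ at once. For $k\geq2$ the constant does not depend on the degree. It does depend on parity: three pieces and four pieces both cost $2\sigma^2\log n$, while five cost $4\sigma^2\log n$.

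For $k\ge3$ the lower bound in (a) also follows from [8], since a $q$-sparse vector has at most $2q+1$ pieces. What is new is the matching upper bound, both sharp bounds for $k=2$, and their adaptive attainment.

### A local oracle inequality

**Theorem 2.** For every $n$, every $\theta^*\in\mathbb R^n$, every partition $A$ with $k$ blocks and every $x\ge0$,
$$\mathbb E\,\Pi^n\left(\|\vartheta-\theta^*\|>\sigma\sqrt{\frac2\alpha\big(H(A)+S(A)\big)}+\frac{C}{\alpha\eta}\sqrt{\sigma^2(k+x)+\|\theta^*-P_A\theta^*\|^2}\right)\le e^{-x}.$$
The same radius, taken at $x=1$, bounds $(\mathbb E\|\hat\theta-\theta^*\|^2)^{1/2}$.

To compare this with [1], fix $\alpha$, let $\theta^*\in V_A$, and let $r\ge k+H(A)+S(A)$. Taking $x$ to be a small multiple of $Mr$ gives
$$\mathbb E\,\Pi^n(\|\vartheta-\theta^*\|^2>M\sigma^2r)\le e^{-GMr}\qquad(M\ge M_0),$$
where $G,M_0>0$ depend only on $\alpha$ and $K$. By Lemma 1 below, one may take
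$$r=Ck\log\frac{en}{k\,\ell_{\min}},$$
where $\ell_{\min}$ is the shortest length in $A$. When $k=2$ one may also take $r=C\log\log(16n)$.

The posterior therefore attains all three rates in (1), for every $k\le n$. If all blocks have length at least a fixed multiple of $n/k$, it attains the rate $\sigma^2k$ of an oracle who knows the partition, with no logarithmic factor.

### Local optimality

Let $A$ have lengths $\ell_1,\dots,\ell_k$, and let $j^*$ index a longest block. Let $\Theta[A]$ be the union of the spaces $V_B$ over all $k$-block partitions $B$ whose $j$th length lies in $[\ell_j/2,\ell_j]$ for every $j\ne j^*$.

**Theorem 3.** For $0<\varepsilon<1$,
$$(2-\varepsilon)H(A)-C\varepsilon^{-5}k\ \le\ \frac{R(\Theta[A])}{\sigma^2}\ \le\ \sup_{\theta^*\in\Theta[A]}\frac{\mathbb E\|\hat\theta-\theta^*\|^2}{\sigma^2}\ \le\ \left(\sqrt{\frac2\alpha\big(H(A)+S(A)\big)}+\frac{C\sqrt k}{\alpha\eta}\right)^2 .$$
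In particular, $R(\Theta[A])\sim2\sigma^2H(A)$ along any sequence with $H(A)/(k+S(A))\to\infty$.

**Sources of ideas.** Penalties that depend on block lengths appear in [7] and [9]. The function $\psi$ is modelled on Rissanen's prior for integers [10]. Section 5 adapts Catoni's localisation of PAC-Bayesian bounds [11]. Section 6 uses the I-MMSE identity [12] as it is used in work on all-or-nothing transitions [13].

By rescaling, we assume $\sigma=1$ from now on.

## 3. Preliminaries

Fix a longest block $j^*$ of a partition. For $j\ne j^*$, let $j'$ be the neighbour of $j$ in the direction of $j^*$. The definition of $H$ gives
$$H=\sum_{j\ne j^*}\max\{\log(\ell_j/\ell_{j'}),0\}\ \ge 0.\tag{3}$$

Read the blocks on each side of $j^*$ from the boundary inward. A *descent* is a maximal run of two or more blocks with strictly decreasing lengths. Descents are disjoint and avoid $j^*$, so a $k$-block partition has $p\le\lfloor(k-1)/2\rfloor$ of them. If the $i$th descent begins with length $\ell_i^+$ and ends with length $\ell_i^-$, then (3) telescopes to
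$$H=\sum_{i=1}^p\log(\ell_i^+/\ell_i^-).\tag{4}$$

The function $\phi$ is even, and it is increasing and concave on $[0,\infty)$ with $\phi(0)=0$. Hence it is subadditive. Also $\phi(z)\le3\log(1+|z|)$.

Suppose each length $\ell_j$ is multiplied by a factor in $[1/u_j,u_j]$, where $u_j$ is a positive integer. Then $\kappa(\ell_j)$ changes by at most $\lceil\log_2u_j\rceil\le u_j-1$. Therefore
$$S\text{ changes by at most }6\sum_j\log u_j.\tag{5}$$

**Lemma 1.** Let $A$ have $k$ blocks, and put $\Gamma=n/(k\ell_{\min})\ge1$. Then
$$H(A)\le\lfloor(k-1)/2\rfloor\log\Gamma+k,\qquad S(A)\le6k\log(2+\log_2\Gamma).$$
If $k=2$, then $H(A)=0$ and $S(A)\le\phi(\log_2n)=(1+o(1))\log\log n$.

*Proof.* If $p=0$ then $H=0$. Otherwise (4) and Jensen's inequality give
$$H\le p\log\frac n{p\,\ell_{\min}}=p\log\Gamma+p\log\frac kp\le p\log\Gamma+k.$$
Next,
$$S\le6\sum_j\log\big(1+\kappa(\ell_j)-\kappa(\ell_{\min})\big)\le6\sum_j\log\big(2+\log_2(\ell_j/\ell_{\min})\big),$$
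and Jensen's inequality applies again. The case $k=2$ follows from the definitions. ∎

Write $B\succeq T$ if every cut of $T$ is a cut of $B$.

**Lemma 2.** For every $\lambda'\ge4$ and every partition $T$,
$$\sum_{B\succeq T}w_{\lambda'}(B)\le C^{|T|}w_{\lambda'}(T).$$

*Proof.* We have $\sum_{z\in\mathbb Z}\psi(z)\le1+2\int_0^\infty\psi=3$ and $\psi(z/2)\le2(1+\log2)^2\psi(z)\le6\psi(z)$. In each term $\psi(y)\psi(z-y)$ of the convolution on $\mathbb Z$, one argument has modulus at least $|z|/2$. Hence $\psi*\psi\le36\psi$.

Let $T$ have lengths $n_1,\dots,n_t$. Suppose $B\succeq T$ splits the $i$th block of $T$ into $u_i$ blocks, and mark the first longest of these. Fix the numbers $u_i$ and the indices of the marked blocks. Given the $u_i$, there are at most $\prod_i u_i$ choices of indices.

The unmarked lengths now determine $B$, and the $i$th marked length lies in $[n_i/u_i,n_i]$. By (5), replacing each marked length by $n_i$ in the formula for $w_{\lambda'}(B)$ loses a factor of at most $\prod_i u_i^7$.

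After this replacement, sum each unmarked length over all positive integers, using $\sum_{\ell:\kappa(\ell)=s}1/\ell\le1$. A run of $r\geq0$ unmarked blocks between marks $i$ and $i+1$ contributes at most
$$\psi^{*(r+1)}\big(\kappa(n_i)-\kappa(n_{i+1})\big)\le36^r\,\psi\big(\kappa(n_i)-\kappa(n_{i+1})\big).$$
A run of $r$ unmarked blocks at either end contributes at most $3^r$. The total is thus at most
$$w_{\lambda'}(T)\Big(\sum_{u\ge1}u^8(36e^{-\lambda'})^{u-1}\Big)^{t}.$$
The series is bounded because $36<e^4$. ∎

For an interval $I$ of integers, write $\|f\|_I^2=\sum_{i\in I}f(i)^2$.

**Lemma 3.** Let $p$ be a polynomial.

(a) For every interval $I$, $\max_Ip^2\le C\|p\|_I^2/|I|$.

(b) If $I\subset J$ are intervals with $|I|\ge d$ and $|J|\le2|I|$, then $\|p\|_J\le C\|p\|_I$.

*Proof.* Part (a) is trivial if $|I|<d$. If $m=|I|\ge d$, map $I$ affinely onto $\{1/m,\dots,1\}$. This maps $J$ into $[-1,2]$. The Gram matrices $\big(m^{-1}\sum_{i\le m}(i/m)^{a+b}\big)_{0\le a,b\le K}$ are positive definite and converge to the Hilbert matrix. Their least eigenvalues are therefore bounded below uniformly in $m\ge d$. So the squared coefficients of $p$ in the new variable are at most $C\|p\|_I^2/m$. Both claims follow. ∎

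## 4. The approximation error and the cross term

In this section $A$ has cuts $0=\tau_0<\dots<\tau_k=n$ and lengths $\ell_1,\dots,\ell_k$. Fix $\theta\in V_A$ and put
$$a_B=\|\theta-P_B\theta\|^2,\qquad W(s)=\sum_Bw(B)e^{-sa_B/2}.$$
An interval *straddles* $\tau_j$ if it contains both $\tau_j$ and $\tau_j+1$. Only blocks that straddle some $\tau_j$ contribute to $\theta-P_B\theta$.

The usual prior-mass argument pays $\log(1/w(A))$. That includes the cost of locating every cut exactly, and is too large here. Part (b) of the next lemma shows that this cost cancels in a ratio.

**Lemma 4.** (a) For $s>0$,
$$\sum_Bw(B)e^{\gamma|B|-sa_B/2}\le(Ce^\gamma)^{2k}W(s).$$
(b) For $0<\varepsilon\le1$,
$$W(\varepsilon)\le(C/\varepsilon)^k\,e^{H(A)+S(A)+\lambda k}\,W(2).$$

*Proof of (a).* Given $B$, keep the cuts $0$ and $n$. For each $1\le j<k$, keep also the largest cut of $B$ that is at most $\tau_j$ and the smallest that is at least $\tau_j$. This gives a partition $T\preceq B$ with $|T|\le2k$. It has the same straddling blocks as $B$, so $a_T=a_B$. Lemma 2 with $\lambda'=\lambda-\gamma$ gives
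$$\sum_{B\succeq T}w(B)e^{\gamma|B|}\le(Ce^\gamma)^{|T|}w(T).$$
Multiply by $e^{-sa_T/2}$ and sum over all $T$ with $|T|\le 2k$.

*Proof of (b).* Let $\theta$ agree with the polynomial $p_j$ on block $j$ of $A$. For $1\le j<k$, define
$$m_j=\min(\ell_j,\ell_{j+1}),\quad \bar r_j=\lfloor m_j/4\rfloor,\quad I_j(r)=(\tau_j-r,\tau_j+r],\quad E_j(r)=\|p_{j+1}-p_j\|^2_{I_j(r)}.$$
Let $r_j$ be the largest integer in $[0,\bar r_j]$ with $E_j(r_j)\le1$.

*Lower bound on $W(2)$.* Consider the $\prod_j(2r_j+1)$ partitions $B$ with $k$ blocks whose $j$th cut is within $r_j$ of $\tau_j$. Their lengths are within a factor $2$ of those of $A$. By (5), $w(B)\ge C^{-k}w(A)$. Fitting $p_j$ on block $j$ of $B$ shows that $a_B\le\sum_jE_j(r_j)\le k$. Since $n\ge\max_j\ell_j$, the definition of $H$ yields
$$W(2)\ge C^{-k}e^{-H(A)-S(A)-\lambda k}\prod_{j<k}\frac{r_j+1}{m_j}.\tag{6}$$

*Upper bound on $W(\varepsilon)$.* For an arbitrary $B$, let $\rho_j$ be the smaller of $\bar r_j$ and the distance from $\tau_j$ to the cuts of $B$. The windows $I_j(\rho_j)$ are disjoint, and each lies within one block of $B$.

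Suppose that $\rho_j\ge d$ and $\rho_j>r_j$. For any polynomial $p$, apply Lemma 3(b) to $p-p_j$ on the left half of the window and to $p-p_{j+1}$ on the right half. With the triangle inequality, this gives
$$\|\theta-p\|^2_{I_j(\rho_j)}\ge cE_j(\rho_j).$$
By the maximality of $r_j$ and Lemma 3(a),
$$1<E_j(r_j+1)\le C(r_j+1)E_j(\rho_j)/\rho_j.$$
So this window contributes at least $c\rho_j/(r_j+1)$ to $a_B$. For every other $j$ we have $\rho_j/(r_j+1)\le d$. Consequently
$$e^{-\varepsilon a_B/2}\le C^k\prod_{j<k}e^{-u_j\rho_j},\qquad u_j=\frac{c\,\varepsilon}{r_j+1}\le1.\tag{7}$$

Now fix the vector $\rho$ and let $J=\{j:\rho_j<\bar r_j\}$. Every $B$ with this $\rho$ refines one of at most $2^k$ partitions $T$ whose interior cuts are $t_j=\tau_j\pm\rho_j$, $j\in J$. Both blocks of $T$ adjacent to $t_j$ have length at least $m_j/2$. The longest block of $T$ has length at least $n/k$. Since $H(T),S(T)\ge0$, it follows that
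$$w(T)\le k\prod_{j\in J}(2/m_j).$$
By Lemma 2, the partitions $B$ with the given $\rho$ have total weight at most $C^k\prod_{j\in J}m_j^{-1}$. Summing (7) over $\rho$ gives
$$W(\varepsilon)\le C^k\prod_{j<k}\Big(\frac1{m_j}\sum_{r\ge0}e^{-u_jr}+e^{-u_j\bar r_j}\Big)\le C^k\prod_{j<k}\frac6{u_jm_j}.$$
In the last step we used $\sum_{r\ge0}e^{-u_jr}\le2/u_j$ and $e^{-u_j\bar r_j}\le1/\{u_j(\bar r_j+1)\}\le4/(u_jm_j)$. Comparison with (6) proves (b). ∎

The next lemma controls the cross term with no logarithmic loss.

**Lemma 5.** Let $\xi\sim N(0,I_n)$, $\varepsilon>0$ and $x\ge0$. With probability at least $1-e^{-x}$,
$$|\langle\xi,\theta-P_B\theta\rangle|\le\varepsilon a_B+C(k+x)/\varepsilon\qquad\text{for all }B .$$

*Proof.* Replacing $\theta$ by $\varepsilon\theta$ reduces the claim to $\varepsilon=1$. For an interval $I$, let $P_I$ project onto the vectors that are polynomial on $I$ and zero elsewhere. Put $Q_Ig=g1_I-P_Ig$.

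*Step 1. For every $g\in\mathbb R^n$,*
$$\mathbb E\max_I|\langle\xi,Q_Ig\rangle|\le C\|g\|.\tag{8}$$

Assume $g\ne0$. By Lemma 3(a), the diagonal entries of $P_I$ are at most $C/|I|$. Hence all its entries have modulus at most $C/|I|$. It follows that $|Q_Ig|\le F$ pointwise for every $I$, where
$$F(i)=C\max_{J\ni i}|J|^{-1}\sum_{t\in J}|g_t|$$
and the maximum is over intervals. The discrete Hardy–Littlewood maximal inequality gives $\|F\|\le C\|g\|$.

Let $0<\delta\le1$. Make a singleton cell of each index at which the partial sums of $F^2$ first reach some positive integer multiple of $\delta^2\|F\|^2$. Take the remaining maximal runs as further cells. There are at most $3\delta^{-2}$ cells, and each non-singleton cell has $F^2$-mass at most $\delta^2\|F\|^2$.

Let $I'$ be the union of the cells contained in $I$. The vector $(Q_Ig)1_{I'}$ is within $\sqrt2\,\delta\|F\|$ of $Q_Ig$ and has norm at most $\|F\|$. It lies in the span of $g1_{I'}$ and the polynomials on $I'$, which has dimension at most $d+1$. There are at most $C\delta^{-4}$ possible sets $I'$. So the family $\{Q_Ig\}_I$ is covered by $(C/\delta)^{d+5}$ balls of radius $3\delta\|F\|$. Dudley's entropy bound shows that the left side of (8) is at most $C\|F\|\int_0^1\sqrt{\log(C/\delta)}\,d\delta$. This proves (8).

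*Step 2. For each index $t$, the variable*
$$X_t=\max_{I\ni t}\big(|\langle\xi,Q_I\theta\rangle|-\|Q_I\theta\|^2\big)_+$$
*satisfies $\mathbb Ee^{X_t/64}\le C$.*

For $z>0$, let $M(z)$ be the maximum of $|\langle\xi,Q_I\theta\rangle|$ over intervals $I\ni t$ with $\|Q_I\theta\|^2\le z$. We claim that $\mathbb EM(z)\le C\sqrt z$.

At most $4d^2$ of these intervals have $|I|<2d$, and together they contribute at most $C\sqrt z$. Each remaining interval has at least half of its points in $[t,n]$ or at least half in $[1,t]$. By symmetry, it suffices to treat the first family, which we may assume is nonempty.

In this family choose $I_1$ with the largest right endpoint and $I_2$ with the smallest left endpoint. Every member lies in $I_1\cup I_2$, and $|I_1\cap I_2|\ge|I_2|/2\ge d$. Let $q_1,q_2$ be the least squares polynomials for $\theta$ on $I_1,I_2$. By Lemma 3(b),
$$\|q_1-q_2\|_{I_2}\le C\|q_1-q_2\|_{I_1\cap I_2}\le C\sqrt z.$$
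Thus $g=(\theta-q_1)1_{I_1\cup I_2}$ has norm at most $C\sqrt z$. Since $Q_I\theta=Q_Ig$ throughout the family, (8) proves the claim.

The variable $M(z)$ is a $\sqrt z$-Lipschitz function of $\xi$. Gaussian concentration therefore gives $\mathbb P(M(z)>z/2)\le e^{-z/32}$ for $z\ge C$. If $X_t>y>0$, take a maximising $I$ and the least $j\ge0$ with $\|Q_I\theta\|^2\le2^jy$. Then $M(2^jy)>2^{j-1}y$. Hence, for $y\ge C$,
$$\mathbb P(X_t>y)\le\sum_{j\ge0}e^{-2^jy/32}\le2e^{-y/32},$$
which proves Step 2.

*Step 3. Summing over blocks.* For $1\le i\le j<k$, define $X_{ij}$ like $X_t$, but maximise over the intervals that straddle exactly $\tau_i,\dots,\tau_j$. Then $X_{ij}\le X_{\tau_i}$, and $X_{ij}$ depends only on the noise in $(\tau_{i-1},\tau_{j+1}]$.

The straddling blocks of $B$ determine disjoint index intervals $[i_1,j_1]<\dots<[i_m,j_m]$ in $\{1,\dots,k-1\}$, and
$$|\langle\xi,\theta-P_B\theta\rangle|-a_B\le\sum_{r\le m}X_{i_rj_r}.$$
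Because $i_{r+2}-1\ge j_r+1$, the terms with odd $r$ are independent, and so are those with even $r$. Step 2 and the Cauchy–Schwarz inequality give $\mathbb E\exp(\sum_rX_{i_rj_r}/128)\le C^k$. There are at most $3^k$ such patterns of index intervals. A union bound and Markov's inequality finish the proof. ∎

## 5. Proof of Theorem 2

We use the following Gaussian identity. If $P$ is an orthogonal projection of rank $D$, $0\le\beta<1$ and $\Delta\in\mathbb R^n$, then
$$\mathbb Ee^{\beta\|P(\Delta+\xi)\|^2/2}=(1-\beta)^{-D/2}\exp\frac{\beta\|P\Delta\|^2}{2(1-\beta)}.\tag{9}$$

Put $\theta=P_A\theta^*$ and $\Delta=\theta^*-\theta$, and use the notation of Section 4. Write $Y=\theta+z$ with $z=\Delta+\xi$. Set $c_B=\langle z,\theta-P_B\theta\rangle$ and $y=k+x+\|\Delta\|^2$. Since
$$\|Y-P_BY\|^2=a_B+2c_B+\|z\|^2-\|P_Bz\|^2,$$
we have
$$\Pi^n(B)=Z^{-1}w(B)\exp\{-\alpha a_B/2-\alpha c_B+\alpha\|P_Bz\|^2/2\},$$
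where $Z$ is the normalising sum.

Draw $\hat B$ from this distribution, and draw $\zeta\sim N(0,I_n)$ independently of $(Y,\hat B)$. Then $\vartheta=P_{\hat B}(Y+\sqrt\nu\,\zeta)$ is a posterior draw, where $\nu=v/(1+\alpha v)<1/\alpha$. Probabilities below refer to the joint law. Define
$$G_B=\tfrac14\big(\eta\|P_Bz\|^2+\|P_B\zeta\|^2\big).$$
By orthogonality,
$$\|\vartheta-\theta\|^2=a_{\hat B}+\|P_{\hat B}(z+\sqrt\nu\,\zeta)\|^2\le a_{\hat B}+\frac8{\alpha\eta}G_{\hat B}.\tag{10}$$

For each fixed $B$, apply (9) to $z$ with $\beta=1-\eta/2$ and to $\zeta$ with $\beta=1/2$. This gives
$$\mathbb E\exp\{\alpha\|P_Bz\|^2/2+G_B\}\le e^{\gamma|B|+\|\Delta\|^2/\eta}.$$
By Lemma 4(a) and $\gamma\le C/\eta$, we obtain for every $s>0$
$$\begin{aligned}\mathbb E\Big[Z\,e^{(\alpha-s)a_{\hat B}/2+\alpha c_{\hat B}+G_{\hat B}}\Big]&=\sum_Bw(B)e^{-sa_B/2}\,\mathbb Ee^{\alpha\|P_Bz\|^2/2+G_B}\\&\le e^{C(k+\|\Delta\|^2)/\eta}\,W(s).\end{aligned}\tag{11}$$

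Fix a deterministic $\delta\in(0,1]$ and put $\varepsilon=\delta\alpha\eta/8$. Note that
$$|\langle\Delta,\theta-P_B\theta\rangle|\le\varepsilon a_B/4+\|\Delta\|^2/\varepsilon.$$
Together with Lemma 5, this shows that with probability at least $1-e^{-x}/3$,
$$|c_B|\le\varepsilon a_B/2+Cy/\varepsilon\qquad\text{for all }B.$$
On this event, $Z\ge e^{-Cy/\varepsilon}W(\alpha+\varepsilon)$.

Apply Markov's inequality to (11) at level $e^{-x}/3$, once with $s=\varepsilon$ and once with $s=\alpha+\varepsilon$. With probability at least $1-e^{-x}$, both values of $s$ then satisfy
$$\frac{\alpha-s-\varepsilon}2\,a_{\hat B}+G_{\hat B}\le\log\frac{W(s)}{W(\alpha+\varepsilon)}+\frac{Cy}\varepsilon .\tag{12}$$

For $s=\varepsilon$, use Lemma 4(b), the inequality $W(\alpha+\varepsilon)\ge W(2)$, and $\lambda\le C/\varepsilon$. For $s=\alpha+\varepsilon$, the logarithm in (12) vanishes. The two conclusions are
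$$\frac{\alpha-2\varepsilon}2\,a_{\hat B}\le H(A)+S(A)+\frac{Cy}\varepsilon,\qquad G_{\hat B}\le\varepsilon a_{\hat B}+\frac{Cy}\varepsilon .$$
Since $\alpha-2\varepsilon\ge\alpha/(1+\delta)$, inequality (10) yields
$$\|\vartheta-\theta\|^2\le(1+\delta)^2r^2+\frac{u^2}\delta,\qquad r^2=\frac2\alpha\big(H(A)+S(A)\big),\quad u^2=\frac{Cy}{\alpha^2\eta^2}.$$

Choose $\delta=u/r$ if $u\le r$, and $\delta=1$ otherwise. In both cases the right side is at most $(r+2u)^2$. Thus $\|\vartheta-\theta^*\|\le r+2u+\|\Delta\|$ with probability at least $1-e^{-x}$. This is the stated tail bound.

The tail bound says that $\|\vartheta-\theta^*\|$ is stochastically dominated by
$$r+\frac C{\alpha\eta}\sqrt{k+\|\Delta\|^2+\mathcal E},$$
where $\mathcal E$ is a standard exponential variable. The inequalities of Minkowski and Jensen now give the bound for $\hat\theta$. ∎

## 6. Lower bounds and proof of Theorem 3

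**Lemma 6.** Let $U_1,\dots,U_p$ be independent, with $U_i$ uniform on $\{1,\dots,N_i\}$. Let $0<\varepsilon<1/9$, and put
$$h_i=\log N_i,\qquad h=\sum_ih_i,\qquad \mu_i=(1+2\varepsilon^2)\sqrt{2h_i}.$$
Let $\Theta\subset\mathbb R^n$ be closed under multiplication by positive scalars. Suppose that $f(U)\in\Theta$ and $\|f(U)\|^2\le2(1+8\varepsilon^2)h$. Suppose also that for each $i$ there are orthonormal vectors $e_{i,1},\dots,e_{i,N_i}$, depending only on $U_1,\dots,U_{i-1}$, such that
$$\langle f(U),e_{i,m}\rangle=0\quad(m<U_i),\qquad \langle f(U),e_{i,U_i}\rangle=\mu_i .$$
Then $R(\Theta)\ge2(1-9\varepsilon)h-4p\,\varepsilon^{-5}$.

*Proof.* Let $Y=f(U)+\xi$. Given $U_1,\dots,U_{i-1}$, estimate $U_i$ by the first $m$ with $\langle Y,e_{i,m}\rangle>(1+\varepsilon^2)\sqrt{2h_i}$, and by $1$ if there is none. The error probability is at most
$$N_ie^{-(1+\varepsilon^2)^2h_i}+e^{-\varepsilon^4h_i}\le2e^{-\varepsilon^4h_i}.$$
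By Fano's inequality, the conditional entropy of $U_i$ given $(Y,U_1,\dots,U_{i-1})$ is at most $\log2+2h_ie^{-\varepsilon^4h_i}\le2\varepsilon^{-4}$. The chain rule gives the mutual information bound
$$I(U;Y)\ge h-2p\,\varepsilon^{-4}.$$

Let $\operatorname{mmse}(s)$ be the minimum mean squared error for estimating $f(U)$ from $\sqrt s\,f(U)+\xi$. It is nonincreasing in $s$ and at most $\mathbb E\|f(U)\|^2$. The I-MMSE identity [12] states that $2I(U;Y)=\int_0^1\operatorname{mmse}(s)\,ds$. Splitting the integral at $1-\varepsilon$ gives
$$2h-4p\,\varepsilon^{-4}\le2(1-\varepsilon)(1+8\varepsilon^2)h+\varepsilon\operatorname{mmse}(1-\varepsilon).$$
Therefore $\operatorname{mmse}(1-\varepsilon)\ge2(1-8\varepsilon)h-4p\,\varepsilon^{-5}$. The prior $\theta^*=\sqrt{1-\varepsilon}\,f(U)$ is supported on $\Theta$ and has Bayes risk $(1-\varepsilon)\operatorname{mmse}(1-\varepsilon)$. ∎

**Proof of Theorem 3.** *Lower bound.* Number the descents of $A$ from the boundary inward, first on the left of $j^*$ and then on the right. Put
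$$N_i=\lfloor\ell_i^+/(2\ell_i^-)\rfloor+1.$$
Given $U$, change the length of the first block of descent $i$ to
$$\ell_i^+-(N_i-U_i)\ell_i^-\ \in[\ell_i^+/2,\ \ell_i^+].$$
Let block $j^*$ absorb the difference, and leave all other lengths unchanged. Let $f(U)$ equal $\mu_i/\sqrt{\ell_i^-}$ on the last block of descent $i$, for each $i$, and zero elsewhere. Then $f(U)\in\Theta[A]$ and
$$\|f(U)\|^2=2(1+2\varepsilon^2)^2h\le2(1+8\varepsilon^2)h.$$

Given $U_1,\dots,U_{i-1}$, the last block of descent $i$ has $N_i$ possible positions. They are adjacent disjoint intervals, ordered inward as $U_i$ increases. Let $e_{i,m}$ be their normalised indicators. The positions with $m<U_i$ lie on the outer side of the actual position, within distance $(N_i-1)\ell_i^-\le\ell_i^+/2$ of it. They are therefore contained in the earlier blocks of descent $i$, where $f(U)=0$.

Lemma 6 thus applies. By (4), $h\ge H(A)-p\log2$. Replacing $\varepsilon$ by $\varepsilon/18$ gives the lower bound.

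*Upper bound.* Let $B$ be one of the partitions defining $\Theta[A]$. Block $j^*$ is still a longest block, and its length lies in $[\ell_{j^*},k\ell_{j^*}]$. By (3) and (5),
$$H(B)+S(B)\le H(A)+S(A)+Ck.$$
Apply Theorem 2 to $B$.

The final assertion follows by letting $\varepsilon\downarrow0$ and $\alpha\uparrow1$ after taking the limit along the sequence. ∎

## 7. Proof of Theorem 1

Write $q=\lfloor(k-1)/2\rfloor$. Note that $q\ge k/4$ for $k\ge3$.

**Lower bound for $k=1$.** For $n\ge d$, the set $\Theta_1$ is a linear space of dimension $d$. Hence $R(\Theta_1)=d$.

**Lower bound for $k=2$.** Put $D=\lceil\log n\rceil$ and $N=\lfloor\log_Dn\rfloor$, so that $\log N\sim\log\log n$. We use Lemma 6 with $p=1$ and $N_1=N$. Let $e_{1,m}$ be the normalised indicator of $(D^{N-m},D^{N+1-m}]$. Let $f(U)$ be the multiple of the indicator of $[1,D^{N+1-U_1}]$ for which $\langle f(U),e_{1,U_1}\rangle=\mu_1$.

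Then $f(U)\in\Theta_2$, and $f(U)$ is orthogonal to $e_{1,m}$ for $m<U_1$. For fixed $\varepsilon$ and large $n$,
$$\|f(U)\|^2=\frac{\mu_1^2}{1-1/D}\le2(1+8\varepsilon^2)\log N.$$
Letting $n\to\infty$ and then $\varepsilon\to0$ gives $R(\Theta_2)\ge(2-o(1))\log\log n$.

**Lower bound for $k\ge3$.** Put $M=\lfloor n/k\rfloor$. Let $A$ consist of $q$ pairs of blocks of lengths $(M,1)$, followed by one block of length $n-q(M+1)\ge M$. Then $H(A)=q\log M$ and $\Theta[A]\subset\Theta_k$. Theorem 3 gives $R(\Theta_k)\ge(1-o(1))L_{n,k}$, uniformly in $3\le k\le k_n$.

**Upper bounds for $k\ge2$.** Let $\omega_n=\min\{\log\log n,\log(n/k_n)\}$, which tends to infinity. Then $L_{n,k}\ge k\omega_n/2$. By Lemma 1, uniformly over partitions $A$ with $2\le|A|=k\le k_n$,
$$2\big(H(A)+S(A)\big)\le(1+o(1))L_{n,k}.$$
Whether $\alpha$ is fixed or $\eta=\omega_n^{-1/3}$, we have
$$\frac{k+\omega_n^{1/6}}{\alpha^2\eta^2}=o(L_{n,k}).$$
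For $\theta^*\in V_A$, Theorem 2 now gives the risk bounds in (b) and (c). Taking $x=\omega_n^{1/6}$ gives the contraction statement in (b).

**Upper bound for $k=1$.** Let $O$ be the one-block partition, so that $w(O)=1$, and let $\theta^*\in V_O$. Put $\chi_B=\|(P_B-P_O)\xi\|^2$. We have the orthogonal decomposition
$$\hat\theta-\theta^*=P_O\xi+\sum_{B\ne O}\Pi^n(B)(P_B-P_O)\xi .$$
Also
$$\Pi^n(B)\le\frac{\Pi^n(B)}{\Pi^n(O)}=w(B)e^{\alpha\chi_B/2},\qquad \chi_B\le\frac4\eta\,e^{\eta\chi_B/4}.$$
The projection $P_B-P_O$ has rank at most $d(|B|-1)$. Jensen's inequality, (9) and the definition of $\lambda$ give
$$\mathbb E\|\hat\theta-\theta^*\|^2\le d+\frac4\eta\sum_{B\ne O}w(B)e^{\gamma(|B|-1)}\le d+\frac\eta4\sum_Bw_4(B)\le d+C\eta .$$
The last step is Lemma 2 with $T=O$. In (b) we have $\eta\to0$, so this bound tends to $d$.

These upper and lower bounds prove (a), (b) and (c). ∎

## 8. Remarks

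**The change of prior is necessary.** The prior in [1] gives a $b$-block partition odds $\binom{n-1}{b-1}^{-1}n^{-\lambda_0(b-1)}$ against $O$, for a fixed $\lambda_0>0$. Fix $\alpha$, and take $\theta^*\in\Theta_2$ with $\|\theta^*-P_O\theta^*\|^2=\eta\lambda_0\log n$. By (9), the expected posterior odds against $O$ are at most
$$n^{\lambda_0/2}\sum_{b\ge2}\big(n^{-\lambda_0}\eta^{-d/2}\big)^{b-1}\longrightarrow0 .$$
That posterior therefore concentrates on $V_O$, at squared distance at least $\eta\lambda_0\log n$ from the truth. The posterior (2) has squared error $O(\log\log n)$ on the same signals.

**Scope.** As in the theory of [1], $\sigma$ and $K$ are known and $\alpha<1$. Exact adaptation in Theorem 1(b) uses an upper envelope $k_n=o(n)$, which may be arbitrary. For $k$ proportional to $n$, we obtain the optimal order but not the exact constant.
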